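\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gd}{\Gamma^{\dagger}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\boldeta}{{\boldsymbol\eta}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
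\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Density of states]
{A short proof of the asymptotic expansion of the integrated density of states
of a periodic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Parnovski and Shterenberg on the
high-energy behaviour of the integrated density of states of a two-dimensional
Schr\"odinger operator with a smooth periodic potential. The argument extends
to all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Consider in $L^2(\R^d)$ the operator
\begin{equation}
H=-\Delta+V,
\end{equation}
where $V$ is a real $C^\infty$ function, periodic with respect to a lattice
$\Gamma$. Write $b$ for the mean value of $V$. The integrated density of states
$\tilde N(\la)$ is obtained by counting the Dirichlet eigenvalues of $H$ in a
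cube which do not exceed $\la$, dividing by the volume of the cube, and letting
the cube grow. For $V=0$ and $\la>0$ it equals $(2\pi)^{-d}w_d\la^{d/2}$, where
$w_d$ is the volume of the unit ball. For general $V$ there is a complete
asymptotic expansion
\begin{equation}\label{eq:exp}
\tilde N(\la)\sim\frac{\la^{d/2}}{(2\pi)^d}
\Bigl(w_d+\sum_{j=1}^\infty a_j\la^{-j}\Bigr),\qquad\la\to\infty,
\end{equation}
and when $d=2$ it has only two terms:
\begin{equation}\label{eq:main}
\tilde N(\la)=\frac1{4\pi}(\la-b)+O(\la^{-K})\qquad\text{for every }K\in\N.
\end{equation}

For $d=1$, expansion \eqref{eq:exp} is due to Shenk and Shubin \cite{SheShu}.
Formula \eqref{eq:main} is the main theorem of Parnovski and Shterenberg
\cite{PS1}; before that, Sobolev \cite{Sob} had reached the remainder
$O(\la^{-6/5+\epsilon})$. The proof in \cite{PS1} approximates individual Bloch
eigenvalues in resonance and non-resonance regions and leads to an expansion
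with logarithms. Almost all its terms are then shown to vanish by means of heat
invariants \cite{HitPol,KorPush}. In \cite{PS2}, the same authors proved
\eqref{eq:exp} for all $d$, and for a class of almost-periodic potentials, by
a pseudo-differential gauge transform; see also \cite{MPS,PS3}. The simplest
earlier proof that we know is Ivrii's \cite{Ivr}. It keeps the gauge transform
and the resonance regions, and combines them with propagation of singularities
over long times, the short-time expansion of the propagator, and a Tauberian
theorem.

Here we prove \eqref{eq:main} without any of these tools. The only fact about
periodic operators that we quote is the Floquet--Bloch formula for $\tilde N$.
It expresses $\tilde N(\la)$ as the integral over $\bxi\in\R^2$ of one diagonal
entry of the spectral projection of an infinite matrix $H(\bxi)$, indexed by the
dual lattice. Put $\rho:=\sqrt\la$ and cut this matrix down to the lattice points
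in the disc of radius $\rho/2$, \emph{the same disc for all $\bxi$}.
The proof rests on two observations.

First, for the truncated matrix formula \eqref{eq:main} holds exactly, with no
remainder. Along each line through the origin of the $\bxi$-plane this matrix is
a quadratic polynomial, and the integral along the line is found by applying
Cauchy's theorem to its logarithm. It does not matter how close the eigenvalues
come to each other.

Second, the truncation is harmless. For each $\bxi$, only $O(\rho^{2/3})$
diagonal entries of $H(\bxi)$ are close to $\la$. By the pigeonhole principle,
the disc contains a concentric annulus of width of order $\rho^{1/3}$ with no
such entries. The resolvent decays across this annulus, so what lies beyond it
has almost no influence at the centre.

Both observations have predecessors. Summing the contributions of many
eigenvalues by a contour integral in a radial variable is a central idea of
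\cite{PS2}, where it is applied in each resonance region after the gauge
transform. Recovering a spectral projection from the boundary values of an
operator logarithm comes from the theory of the spectral shift operator
\cite{Car,GMN}. Our exact formula can be viewed as a non-perturbative counterpart
of the vanishing of static fermion loops in two dimensions, found by Feldman,
Kn\"orrer, Sinclair and Trubowitz \cite{FKST} (see also \cite[Section 3]{NM}).
The lattice point count is of the type going back to Jarn\'\i k \cite{Jar}.
Decay through successive non-resonant layers is the mechanism behind Parnovski's
perturbation lemma \cite[Lemma 3.2]{Par}, and our Lemma~\ref{lem:res} plays the
role which confinement of the momentum plays in \cite{Ivr}. What we add is the
use of one truncation for all $\bxi$, together with its exact evaluation. This
removes the need to partition the $\bxi$-plane. No result of the papers
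mentioned in this paragraph is used in the proofs.

Section 2 fixes the notation. In Section 3 we state the theorem and deduce it from
three lemmas, which are proved in Sections 4, 5 and 6. Section 7, which is not
needed for \eqref{eq:main}, obtains \eqref{eq:exp} for all $d$ by the same
method. We do not treat almost-periodic potentials.

\section{Notation and basic facts}

In this section $d$ is arbitrary. We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$,
and $f=O(\rho^{-\infty})$ if $f=O(\rho^{-K})$ for every $K$. Constants may depend
on $V$ and $\Gamma$, but never on $\bxi$ or on $\la=\rho^2$. The spectral
projection of a self-adjoint operator $T$ for $(-\infty,t]$ is $E(t;T)$.

Let $\Gd$ be the dual lattice and $\CO^\dagger$ a fundamental cell of it. We
normalise the Fourier coefficients by
$V(\bx)=\sum_{\bg\in\Gd}\hat V(\bg)e^{i\lu\bg,\bx\ru}$, so that $\hat V(0)=b$,
and put
\[
v:=1+\|V\|_\infty,\qquad \sigma(m):=\sum_{|\bg|>m}|\hat V(\bg)|.
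\]
Smoothness of $V$ gives $\sigma(m)=O(m^{-\infty})$.

We work in $\ell^2(\Gd)$, with inner product $(\cdot,\cdot)$ and standard basis
$\{\be_\bg\}$. There $V$ acts as the matrix $\hat V(\bg-\bg')$, and its norm is
less than $v$. By Young's inequality, a matrix $T$ with
$|T_{\bg\bg'}|\le|\hat V(\bg-\bg')|$ satisfies
\begin{equation}\label{eq:young}
\|T\|\le\sigma(m)\qquad\text{if }\ T_{\bg\bg'}=0\ \text{ whenever }|\bg-\bg'|\le m.
\end{equation}
For $\bxi\in\R^d$ define
\[
H_0(\bxi)\be_\bg:=|\bxi+\bg|^2\be_\bg,\qquad H(\bxi):=H_0(\bxi)+V.
\]
These are the Floquet--Bloch fibres of $H$, written in the basis of exponentials.
The standard formula for the density of states
(\cite[Section XIII.16]{ReeSim}, \cite{Shu}) reads
\begin{equation}\label{eq:floquet}
\tilde N(\la)=(2\pi)^{-d}N(\la),\qquad
N(\la):=\int_{\CO^\dagger}\tr E(\la;H(\bk))\,d\bk.
\end{equation}
The shift of indices which takes $\be_\bg$ to $\be_0$ transforms $H(\bk)$ into
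$H(\bk+\bg)$. Computing the trace in the basis $\{\be_\bg\}$, we therefore get
\begin{equation}\label{eq:unfold}
N(\la)=\int_{\R^d}n(\la,\bxi)\,d\bxi,\qquad
n(t,\bxi):=\bigl(E(t;H(\bxi))\be_0,\be_0\bigr).
\end{equation}

Let $P_L$ be the orthogonal projection onto the span of the $\be_\bg$ with
$|\bg|\le L$, and let $H_L(\bxi)$ be the finite matrix $P_LH(\bxi)P_L$ acting in
this span. By analogy with \eqref{eq:unfold}, put
\[
N_L(t):=\int_{\R^d}n_L(t,\bxi)\,d\bxi,\qquad
n_L(t,\bxi):=\bigl(E(t;H_L(\bxi))\be_0,\be_0\bigr).
\]
Both $n(\cdot,\bxi)$ and $n_L(\cdot,\bxi)$ are distribution functions of
probability measures.

For a square matrix $Z$ we put $\im Z:=(Z-Z^*)/(2i)$. If $Z$ has no eigenvalues
in $(-\infty,0]$, then $\log Z$ is its principal logarithm, defined by the
holomorphic functional calculus. It depends holomorphically on $Z$, satisfies
$\log(cZ)=\ln c+\log Z$ for $c>0$, and is given by the usual power series when
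$\|Z-I\|<1$.

\section{Reduction to finite matrices}

By \eqref{eq:floquet}, formula \eqref{eq:main} is equivalent to the following
statement.

\begin{thm}\label{thm:main}
Let $d=2$. Then $N(\la)=\pi(\la-b)+O(\la^{-\infty})$ as $\la\to\infty$.
\end{thm}

We need three lemmas. The first is the exact formula.

\begin{lem}\label{lem:exact}
Let $d=2$, $L>0$ and $t\ge L^2+v$. Then $N_L(t)=\pi(t-b)$.
\end{lem}

To state the other two, we introduce the set of \emph{resonant points}
\[
\CR(\bxi):=\bigl\{\bg\in\Gd:\ \bigl||\bxi+\bg|^2-\la\bigr|\le3v\bigr\}.
\]
Given $\la$, call a pair $(L,m)$ with $L>0$, $m\in\N$ \emph{admissible} if for
every $\bxi\in\R^d$ there is a number $\ell=\ell(\bxi)$ such that
\begin{equation}\label{eq:gap}
[\ell-m^2,\ell+m^2]\ \subset\ (0,L]\setminus\{|\bg|:\ \bg\in\CR(\bxi)\}.
\end{equation}

\begin{lem}\label{lem:gap}
Let $d=2$. There is $c>0$ such that the pair $L=\rho/2$,
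$m=\lfloor c\rho^{1/6}\rfloor$ is admissible for all large $\rho$.
\end{lem}

\begin{lem}\label{lem:compare}
Let $d$ be arbitrary and let $(L,m)$ be admissible. Suppose that
\begin{equation}\label{eq:h}
h:=\bigl(2^{1-m}v+3\sigma(m)\bigr)^{1/3}\le1.
\end{equation}
Then for every $\bxi\in\R^d$
\begin{equation}\label{eq:compare}
n_L(\la-2h,\bxi)-h\le n(\la,\bxi)\le n_L(\la+2h,\bxi)+h.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be large and take $L$ and $m$ from Lemma \ref{lem:gap}. Then
$h=O(\rho^{-\infty})$. Consider the disc $D:=\{|\bxi|^2\le4\la h^{-1/2}\}$.

If $\bxi\notin D$, then $|\bxi|>2\rho$ and $H_L(\bxi)\ge\frac94\la-v>\la+2$, so
$n_L(\la\pm2h,\bxi)=0$. Moreover, the vector
$(H(\bxi)-|\bxi|^2)\be_0=V\be_0$ has norm at most $v$, and Chebyshev's inequality
gives
\begin{equation}\label{eq:cheb}
n(\la,\bxi)\le v^2(|\bxi|^2-\la)^{-2}.
\end{equation}
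Hence the complement of $D$ contributes $O(h^{1/2})$ to \eqref{eq:unfold}.

Now integrate \eqref{eq:compare} over $D$ and apply Lemma \ref{lem:exact} with
$t=\la\pm2h$. The result is
\begin{equation}\label{eq:final}
|N(\la)-\pi(\la-b)|\le2\pi h+h\vol D+O(h^{1/2})\ll\la h^{1/2},
\end{equation}
and the right-hand side is $O(\la^{-\infty})$.
\end{proof}

\begin{rem}
If $V$ is real-analytic, then $\sigma(m)$ decays exponentially. In this case
\eqref{eq:final} improves the remainder in \eqref{eq:main} to
$O(\exp(-c\la^{1/12}))$ with some $c>0$.
\end{rem}

\section{Integration in polar coordinates}

Lemma \ref{lem:exact} is a consequence of an identity for matrices.

\begin{lem}\label{lem:pencil}
Let $A$ and $M$ be Hermitian matrices of the same size, with $M$ positive
definite. For $r\in\R$ let $\Pi(r)$ be the spectral projection of $M-2rA-r^2$ for
$[0,\infty)$. Then
\begin{equation}\label{eq:pencil}
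\int_{-\infty}^\infty|r|\,\Pi(r)\,dr=M+2A^2.
\end{equation}
\end{lem}

For $1\times1$ matrices the integral is half the sum of the squares of the roots
of $M-2rA-r^2$, and \eqref{eq:pencil} follows from Vieta's formulas.

\begin{proof}
For $0\le\ep\le1$ and complex $r$ put
\[
X_\ep(r):=M-(2A+i\ep)r-r^2.
\]
If $\ep>0$ and $\im r\ge0$, then $X_\ep(r)$ has no eigenvalues in $(-\infty,0]$.
Indeed, suppose that $X_\ep(r)u=-\mu u$ with $\mu\ge0$ and $\|u\|=1$. Then
$r\ne0$ because $M>0$, and
\[
r+2(Au,u)+i\ep-\frac{(Mu,u)+\mu}{r}=0.
\]
This is impossible, since the imaginary part of the left-hand side is at least
$\ep$. Thus $\log X_\ep(r)$ is holomorphic in a neighbourhood of the closed upper
half-plane.

For real $r$ we have $X_\ep(r)=X_0(r)-i\ep r$ with $X_0(r)$ Hermitian. In an
eigenbasis of $X_0(r)$, the matrix $\im\log X_\ep(r)$ is diagonal with entries
$\arg(x-i\ep r)$, where $x$ runs over the eigenvalues of $X_0(r)$. So its norm is
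at most $\pi$, and
\begin{equation}\label{eq:boundary}
\lim_{\ep\to0+}\im\log X_\ep(r)=\pi\sgn(r)\,(\Pi(r)-I)
\end{equation}
for all real $r$ other than the finitely many zeros of $\det X_0(r)$.

For $\im r\ge0$, $r\ne0$, put $\Psi_\ep(r):=\log X_\ep(r)-2\log(-ir)$. By
\eqref{eq:boundary}, $\im\Psi_\ep(r)$ tends to $\pi\sgn(r)\Pi(r)$ boundedly and
almost everywhere on $\R$. For $|r|\ge r_0$, with $r_0$ large and independent of
$\ep$, we have
\[
\Psi_\ep(r)=\log\bigl(I+(2A+i\ep)r^{-1}-Mr^{-2}\bigr).
\]
Indeed, this holds on the positive imaginary axis, where $-r^2>0$, and both sides
are holomorphic. Let $S_T$ be the upper semicircle running from $T$ to $-T$,
where $T>r_0$. As $\ep\to0+$, the function $r\Psi_\ep(r)$ converges uniformly on
$S_T$ to
\[
r\log\bigl(I+2Ar^{-1}-Mr^{-2}\bigr)=2A-(M+2A^2)r^{-1}+O(|r|^{-2}).
\]
Since $r\Psi_\ep(r)$ extends continuously to $r=0$, Cauchy's theorem gives
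\[
\int_{-T}^Tr\Psi_\ep(r)\,dr=-\int_{S_T}r\Psi_\ep(r)\,dr.
\]
Taking imaginary parts and letting $\ep\to0+$, we obtain
\[
\pi\int_{-T}^T|r|\,\Pi(r)\,dr=\im\bigl(4TA+i\pi(M+2A^2)\bigr)+O(T^{-1})
=\pi(M+2A^2)+O(T^{-1}).
\]
It remains to let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
Write $\bxi=r\bom$ with $r\in\R$, $\bom=(\cos\phi,\sin\phi)$ and $0\le\phi<\pi$,
so that $d\bxi=|r|\,dr\,d\phi$. Then
\begin{equation}\label{eq:AB}
H_L(r\bom)=r^2+2rA+B,\qquad A\be_\bg:=\lu\bom,\bg\ru\be_\bg,\qquad B:=H_L(0).
\end{equation}
The matrix $M:=t-B$ is positive definite, and with this choice
$\Pi(r)=E(t;H_L(r\bom))$. As $A\be_0=0$ and $(B\be_0,\be_0)=b$, identity
\eqref{eq:pencil} gives
\[
\int_{-\infty}^\infty|r|\,n_L(t,r\bom)\,dr=t-b.
\]
Integration in $\phi$ completes the proof.
\end{proof}

\section{Resonant points}

\begin{lem}\label{lem:count}
Let $d=2$ and let $\rho$ be large. Then $\#\CR(\bxi)\ll\rho^{2/3}$.
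\end{lem}

\begin{proof}
Put $a:=\rho^{1/3}$. We count the points $\boldeta$ of $\bxi+\CR(\bxi)$. They all
lie within $O(\rho^{-1})$ of a circle of radius $\rho$. Hence those with no other
point of the set within distance $a$ number $O(\rho/a)$.

For each remaining $\boldeta$ there is $\bth\in\Gd$ with $0<|\bth|\le a$ such that
$\boldeta+\bth$ is also in the set, and so
\[
\bigl|2\lu\boldeta,\bth\ru+|\bth|^2\bigr|
=\bigl||\boldeta+\bth|^2-|\boldeta|^2\bigr|\le6v.
\]
Take Cartesian coordinates with the second axis along $\bth$. Since the lengths of
non-zero lattice vectors are bounded below, we get $\eta_2=-|\bth|/2+O(1)$.
Then $\eta_1^2=\rho^2+O(a^2)$, so $|\eta_1|=\rho+O(1)$. Thus $\bth$ confines
$\boldeta$ to two squares of bounded size, which contain $O(1)$ points of
$\bxi+\Gd$. There are $O(a^2)$ choices of $\bth$, and therefore
$\#\CR(\bxi)\ll\rho/a+a^2\ll\rho^{2/3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
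The numbers $|\bg|$, $\bg\in\CR(\bxi)$, cut $(0,\rho/2)$ into $O(\rho^{2/3})$ open
intervals. If $c>0$ is small enough, the longest of them has length greater than
$2c^2\rho^{1/3}\ge2m^2$.
\end{proof}

\section{Decay across a non-resonant annulus}

Here we prove Lemma \ref{lem:compare}, and we work under its assumptions. Fix
$\bxi$ and a number $\ell$ satisfying \eqref{eq:gap}. In this section $H$, $H_0$,
$H_L$, $n(t)$ and $n_L(t)$ all refer to this value of $\bxi$.

\begin{lem}\label{lem:res}
If $z=t+iy$ with $|t-\la|\le1$ and $y>0$, then
\[
\bigl|\bigl((H-z)^{-1}\be_0,\be_0\bigr)-\bigl((H_L-z)^{-1}\be_0,\be_0\bigr)\bigr|
\le h^3y^{-2}.
\]
\end{lem}

\begin{proof}
Put $u:=(H_L-z)^{-1}\be_0$. Then $P_L(H-z)u=\be_0$ and $\|u\|\le y^{-1}$. Let
$Q_j$ be the orthogonal projection onto the span of the $\be_\bg$ with
$\bigl||\bg|-\ell\bigr|\le jm$.

Suppose that $1\le j\le m$. By \eqref{eq:gap}, $Q_jP_L=Q_j$ and $Q_j\be_0=0$, so
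$(H_0-z)Q_ju=-Q_jVu$. None of the points $\bg$ in the definition of $Q_j$ is
resonant, so they all satisfy $\bigl||\bxi+\bg|^2-z\bigr|\ge3v-1\ge2v$. Also,
$\|Q_jV(I-Q_{j+1})\|\le\sigma(m)$ by \eqref{eq:young}. Consequently,
\[
2v\|Q_ju\|\le\|Q_jVu\|\le v\|Q_{j+1}u\|+\sigma(m)\|u\|.
\]
Combining these $m$ inequalities, we obtain
\[
\|Q_1u\|\le\bigl(2^{-m}+\sigma(m)/v\bigr)\|u\|.
\]

Now we cut $u$ off in the middle of the annulus. Since $0<\ell\le L$,
\begin{equation}\label{eq:cut}
(H-z)P_\ell u=\be_0+g,\qquad g:=(VP_\ell-P_\ell V)u.
\end{equation}
The $(\bg,\bg')$ entry of $VP_\ell-P_\ell V$ equals $\pm\hat V(\bg-\bg')$ if exactly
one of $|\bg|$, $|\bg'|$ exceeds $\ell$, and is zero otherwise. So
\eqref{eq:young} applies to $(VP_\ell-P_\ell V)(I-Q_1)$, and
\[
\|g\|\le2v\|Q_1u\|+\sigma(m)\|u\|\le h^3\|u\|\le h^3y^{-1}.
\]
By \eqref{eq:cut}, $\|P_\ell u-(H-z)^{-1}\be_0\|\le h^3y^{-2}$. Taking the inner
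product with $\be_0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
For $|t-\la|\le1$ consider the smoothed step function
\[
f(x):=\frac12-\frac1\pi\arctan\frac{x-t}{h^2}
=\frac12-\frac1\pi\int_{h^2}^\infty\re\frac1{x-t-iy}\,dy.
\]
The integral of the absolute value of the integrand is at most $\pi/2$. So
Fubini's theorem applies, and Lemma \ref{lem:res} gives
\[
\Bigl|\int f\,dn-\int f\,dn_L\Bigr|
\le\frac1\pi\int_{h^2}^\infty h^3y^{-2}\,dy=\frac h\pi.
\]
Next, $f$ decreases from $1$ to $0$, and
$f(t+h)=1-f(t-h)=\pi^{-1}\arctan h\le h/\pi$. Therefore
\[
n(t-h)-\frac h\pi\le\int f\,dn\le n(t+h)+\frac h\pi,
\]
and the same holds for $n_L$. Since $3/\pi<1$, it follows that
\[
n(t-h)\le n_L(t+h)+h,\qquad n_L(t-h)\le n(t+h)+h.
\]
Take $t=\la+h$ in the first inequality and $t=\la-h$ in the second.
\end{proof}

All three lemmas of Section 3 are now proved, and with them
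Theorem \ref{thm:main}.

\section{Arbitrary dimension}

The same method gives the periodic case of the main theorem of \cite{PS2}.

\begin{thm}\label{thm:all}
For every $d\ge1$ there are constants $a_j$ such that \eqref{eq:exp} holds.
\end{thm}

Lemma \ref{lem:compare} was proved for all $d$, so we only need substitutes for
Lemmas \ref{lem:exact} and \ref{lem:gap}. We start with the latter. Its proof is
a variant of the familiar arguments on clusters of lattice points near a sphere;
compare \cite[Section 2]{BR} and \cite{Par}.

\begin{lem}\label{lem:gapd}
Put $\kappa:=\frac12(d+2)^{-d-1}$. The pair $L=\rho^{1/2}$,
$m=\lfloor\rho^{\kappa/3}\rfloor$ is admissible for all large $\rho$.
\end{lem}

\begin{proof}
Put $L_0:=\rho^\kappa$ and $L_{j+1}:=L_j^{d+2}$, so that $L_{d+1}=L$. Let $\CR_j$
consist of the $\bg\in\CR(\bxi)$ with $|\bg|\le L_j$. It suffices to find
$j\le d+1$ such that $|\bg|<L_j/2$ for all $\bg\in\CR_j$. If $\CR_0$ is empty,
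$j=0$ will do.

Otherwise fix $\bg_0\in\CR_0$ and let $W_j$ be the linear span of $\CR_j-\bg_0$.
In the chain $W_0\subset\dots\subset W_{d+1}$ of subspaces of $\R^d$ two
consecutive terms coincide, say $W_j=W_{j+1}=:W$. Let $\boldeta$ be the orthogonal
projection of $\bxi+\bg_0$ onto $W$. By the definition of resonant points,
\begin{equation}\label{eq:cluster}
\bigl|2\lu\boldeta,\bth\ru+|\bth|^2\bigr|\le6v
\qquad\text{for all }\bth\in\CR_{j+1}-\bg_0.
\end{equation}
Choose a basis $\bth_1,\dots,\bth_q$ of $W$ from $\CR_j-\bg_0$. Then
$|\bth_i|\le2L_j$, and $|\lu\boldeta,\bth_i\ru|\ll L_j^2$ by \eqref{eq:cluster}.
The volume $|\bth_1\wedge\dots\wedge\bth_q|$ is bounded below, being the length of
a non-zero vector of the lattice $\bigwedge^q\Gd$. By Cramer's rule the vectors of
the dual basis of $W$ have length $O(L_j^{q-1})$. Hence $|\boldeta|\ll L_j^{d+1}$
(which is trivially true if $W=\{0\}$). Using \eqref{eq:cluster} again, we get
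$|\bth|\ll L_j^{d+1}$ for all $\bth\in\CR_{j+1}-\bg_0$. For large $\rho$ this
implies $|\bg|<L_{j+1}/2$ for all $\bg\in\CR_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $L$ and $m$ from Lemma \ref{lem:gapd}, so that again $h=O(\rho^{-\infty})$.
The vector $(H(\bxi)-|\bxi|^2)^d\be_0$ is the sequence of Fourier coefficients of
the function $(-2i\lu\bxi,\nabla\ru-\Delta+V)^d\,1$. For $|\bxi|\ge2\rho$ its norm
is $O(|\bxi|^d)$, and in place of \eqref{eq:cheb} we get
$n(\la,\bxi)\ll|\bxi|^{-2d}$. Integrating \eqref{eq:compare} over the ball
$|\bxi|\le2\rho h^{-1/(2d)}$, outside which $n_L(\la\pm2h,\bxi)=0$, we obtain
\begin{equation}\label{eq:sandwich}
N_L(\la-2h)-O(\rho^{-\infty})\le N(\la)\le N_L(\la+2h)+O(\rho^{-\infty}).
\end{equation}
It remains to expand $N_L(s^2)$ for $s=(\la\pm2h)^{1/2}$.

For $\bom\in S^{d-1}$ define $A$ and $B$ by \eqref{eq:AB}. Then
$\|A\|\le\rho^{1/2}$ and $\|B\|\le\rho+v$. Let $X_\ep$ and $\Pi$ be as in
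Section 4 with $M=s^2-B$, and put
\[
x_\ep(r):=s^2-i\ep r-r^2,\qquad Y_\ep(r):=-\frac{2rA+B}{x_\ep(r)},
\]
so that $X_\ep=x_\ep(I+Y_\ep)$. On the circle $|r-s|=s$ we have
$|r^2-s^2|\ge s^2$, and hence $\|Y_\ep(r)\|\ll\rho^{-1/2}$ for $0\le\ep\le1$.

What was shown for $X_\ep$ in Section 4 applies also to the scalar $x_\ep$. So for
$\ep>0$ the function $F_\ep:=\log X_\ep-\log x_\ep$ is holomorphic near the closed
upper half-plane. By \eqref{eq:boundary}, $\im F_\ep(r)$ tends to
$\pi(\Pi(r)-\mathbf 1_{\{r<s\}})$ boundedly and almost everywhere on
$(0,\infty)$. The equality $F_\ep=\log(I+Y_\ep)$ holds on the imaginary axis near
$r=0$, where $x_\ep>0$. By analytic continuation it holds on the upper half of the
circle. Apply Cauchy's theorem to $r^{d-1}F_\ep(r)$ in the upper half of the disc
$|r-s|\le s$, take imaginary parts, and let $\ep\to0+$. Since $\Pi(r)=0$ for
$r\ge2s$ and $Y_0(\bar r)=Y_0(r)^*$, the result is
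\[
\int_0^\infty r^{d-1}\Pi(r)\,dr=\frac{s^d}d
-\frac1{2\pi i}\oint_{|r-s|=s}r^{d-1}\log\bigl(I+Y_0(r)\bigr)\,dr.
\]
The quantity $N_L(s^2)$ is the $(0,0)$ entry of this matrix, integrated over
$\bom\in S^{d-1}$.

Substitute $r=s\zeta$, so that $Y_0=(2\zeta s^{-1}A+s^{-2}B)/(\zeta^2-1)$. Fix
$p\in\N$ and keep $p$ terms of the series for the logarithm. Up to an error
$O(\rho^{d-p/2})$, the difference $N_L(s^2)-w_ds^d$ becomes a finite linear
combination, with numerical coefficients, of the quantities
\[
s^{d-\alpha-2\beta}\int_{S^{d-1}}(U\be_0,\be_0)\,d\bom.
\]
Here $U$ is a product, in some order, of $\alpha$ factors $A$ and $\beta$ factors
$B$, with $1\le\alpha+\beta\le p$. The integral vanishes for odd $\alpha$, because
$A$ is odd in $\bom$.

These integrals depend on $\rho$ only through the projections $P_L$ contained in
$A$ and $B$. Removing the projections one at a time changes them by
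$O(L^{-\infty})$. Indeed, as $V$ is smooth, the untruncated operators and $P_L$ are
continuous on the space of rapidly decreasing sequences, uniformly in $\bom$ and
$L$, and on bounded subsets of this space $I-P_L$ is $O(L^{-\infty})$ in every
seminorm. We arrive at
\[
N_L(s^2)=s^d\Bigl(w_d+\sum_{j=1}^{p}a_{j,p}\,s^{-2j}\Bigr)+O(\rho^{d-p/2})
\]
with constants $a_{j,p}$ independent of $\rho$. Only products with
$\alpha+2\beta=2j$ contribute to $a_{j,p}$, so $a_j:=a_{j,p}$ does not depend on
$p$ once $p\ge2j$. Since $p$ is arbitrary and $s^2=\la+O(\la^{-\infty})$, the
theorem follows from \eqref{eq:sandwich} and \eqref{eq:floquet}.
\end{proof}

\end{document}
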